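\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\title[Discrete quotients and complex semigroups]{On discrete quotients of Stein manifolds with an action of a complex semigroup}
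\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/K$ be a Hermitian symmetric space of non-compact type and let $Y$ be a Stein manifold on which a complex Ol'shanski\u\i{} semigroup $S$ of $G$ acts. Assume that the action of no simple factor of $G$ extends to its complexification. We prove that, for every discrete $\Gamma\subset G$, the quotient $\Gamma\bs Y$ is Stein if and only if $\Gamma\bs X$ is Stein. This applies in particular to discrete subgroups of $G\times G$ acting on $S$ from both sides. We also give a necessary and sufficient condition for $\Gamma\bs S$ to be Stein when $S$ is an Ol'shanski\u\i{} semigroup of an arbitrary Lie group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/K$ be a Hermitian symmetric space of non-compact type and let $S=G\exp(iW)\subset G^\C$ be a complex Ol'shanski\u\i{} semigroup, for instance the semigroup of compressions of $X$. Neeb \cite{Ne1} proved that $S$ is Stein. Achab, Betten and Kr\"otz \cite{ABK} studied the quotients $\Gamma\bs S$ by discrete subgroups, for a class of Lie groups that includes non-reductive ones. They showed that these quotients are holomorphically separable and raised the question whether they are Stein. For the compression semigroup of an irreducible $X$, Miebach \cite{Mi1} proved that the answer is yes if $\Gamma$ acts freely on $X$ with Stein quotient, and no for cocompact subgroups of $\mathrm{SL}(2,\R)$.

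We show that Miebach's condition is necessary and sufficient, not only for $S$ but for every Stein manifold on which $S$ acts, apart from an unavoidable exception.

\begin{thmA}
Let $Y$ be a connected Stein manifold with a holomorphic action of $G\cup S$. Suppose that there is no simple factor $G_i$ of $G$ whose action on $Y$ extends to a holomorphic action of $G_i^\C$. Then $G$ acts properly on $Y$, and for every discrete subgroup $\Gamma\subset G$ the space $\Gamma\bs Y$ is Stein if and only if $\Gamma\bs X$ is Stein.
\end{thmA}

Torsion is allowed and $X$ may be reducible. For every Stein manifold $Y$ excluded by the hypothesis, the conclusion is false. The proof in \cite{Mi1} rests on the equivariant holomorphic map $S\to X$, whereas we assume no map from $Y$ to $X$. Thus Theorem~A also covers the complex tubes over compactly causal symmetric spaces, and two-sided quotients of $S$. Write $X'$ for $X$ with the conjugate complex structure.

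\begin{cor*}
Let a discrete subgroup $\Gamma\subset G\times G$ act on $S$ by $s\mapsto\gamma_1s\gamma_2^{-1}$. Then $\Gamma\bs S$ is Stein if and only if $\Gamma\bs(X\times X')$ is Stein.
\end{cor*}

Our second result concerns the question of \cite{ABK} for arbitrary Lie groups. Passing to preimages of discrete subgroups, one may assume the group simply connected. Let $L$ be such a group, $R$ its radical, and $X$ the symmetric space of $L/R$, with $l$ irreducible factors. In Section~4 we define a natural proper action of $L$ on the contractible manifold
\[
\cD=R^\C\times X\times\C^l .
\]

\begin{thmB}
Let $S_L$ be any complex Ol'shanski\u\i{} semigroup of $L$ and let $\Gamma\subset L$ be discrete. Then $\Gamma\bs S_L$ is Stein if and only if $\Gamma\bs\cD$ is Stein. In particular, the answer does not depend on the cone, once the complex structure that it induces on $X$ is fixed.
\end{thmB}

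The first section collects the facts on semigroups that we need. In the second we show that the Stein property descends along a submersion whose fibres carry a continuous family of non-zero homology classes of middle dimension, and we construct such classes. Theorems A and B are proved in the third and fourth sections. As in \cite{Mi1}, we begin by enlarging $S$ along the orbits of $K^\C$. The last section contains three counterexamples: the hypothesis of Theorem~A is needed, $\cD$ cannot be replaced by $X$ when the centre is infinite, and Theorem~A fails for solvable groups.

\section{Ol'shanski\u\i{} semigroups and their actions}

For the structure theory used here we refer to \cite{Hel,HN,Ne2}. Let $n=\dim_\C X$. We take $G=G_1\times\dots\times G_l$ to be the connected real form of a simply connected group $G^\C$, with $G_i$ simple and non-compact. Write $\lie g^\C=\lie p^+\oplus\lie k^\C\oplus\lie p^-$ and $Q^\pm=K^\C P^\pm$, and let $G_u\supset K$ be the compact real form. We regard $\lie p^+$ as the big cell of $Z=G^\C/Q^-$ and $\lie p^-$ as the big cell of $Z'=G^\C/Q^+$. The $G$-orbits of the origins are $X\subset\lie p^+$ and $X'\subset\lie p^-$.

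Let $(E_j,H_j,F_j)$, $1\le j\le r$, be the commuting $\lie{sl}_2$-triples given by Harish-Chandra's strongly orthogonal roots, with $E_j\in\lie p^+$ and $F_j=\overline{E_j}$. For $\lie a=\sum\R(E_j+F_j)$ we have $G=K\exp(\lie a)K$ and $G_u=K\exp(i\lie a)K$. The domains $X$ and $X'$ are the unit balls of $K$-invariant norms with $\|\sum z_jE_j\|=\|\sum z_jF_j\|=\max|z_j|$. Let $H\in i\lie k$ satisfy $\ad H=\pm1$ on $\lie p^\pm$, and put $a_t=\exp(-tH)$. Then $a_t$ acts by $e^{-t}$ on $\lie p^+$ and by $e^t$ on $\lie p^-$.

Let $W\subset\lie g$ be a non-empty open convex invariant cone of elliptic elements. We choose the complex structure on the factors of $X$ so that $iH\in W$. The Ol'shanski\u\i{} semigroup $S=G\exp(iW)$ is open in $G^\C$, satisfies $GS=SG=S$, contains $a_t$ for $t>0$, and maps $\overline X$ into $X$. It is Stein and Kobayashi hyperbolic, and $G\times G$ acts properly on it (\cite{Ne1}, see also \cite[\S1]{Mi1}).

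\begin{defn}
An \emph{$S$-manifold} is a connected complex manifold $Y$ with a continuous action of the monoid $G\cup S$ by holomorphic maps, such that $S\times Y\to Y$ is holomorphic. It is \emph{non-degenerate} if for no $i$ the action of $G_i$ extends to a holomorphic action of $G_i^\C$.
\end{defn}

A hyperbolic $S$-manifold on which no $G_i$ acts trivially is non-degenerate. Examples are $X$ and $S$.

A \emph{Riemann domain} is a locally biholomorphic map $U\to N$ of complex manifolds. It is \emph{locally Stein} if every point of $N$ has a neighbourhood with Stein preimage. We use the following classical results; see \cite{DG,GR}.
\begin{itemize}
\item A locally Stein Riemann domain over a Stein manifold is Stein (Oka, Docquier--Grauert).
\item An increasing union of Stein manifolds, each Runge in the next, is Stein (Stein).
\item On a Stein manifold of dimension $d$, every class in $H^d(\,\cdot\,,\C)$ is represented by a holomorphic $d$-form (Serre).
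\end{itemize}

Put $\cP=GQ^-=\{g\in G^\C;\ g\cdot0\in X\}=\exp(X)P^-K^\C$. This is a Stein domain, and $\cP/K^\C$ is one of the domains $\Xi^\pm$ of \cite{KO}.

\begin{lem}\label{union}
We have increasing unions $\cP=\bigcup_{t>0}Sa_{-t}$ and $Q^+G=\bigcup_{t>0}a_{-t}S$.
\end{lem}

\begin{proof}
Clearly $Sa_{-t}\subset\cP$. Every $k\in K^\C$ is a product of elements $k_1,\dots,k_m$ so close to $e$ that $k_ja_1\in S$. Hence $ka_m\in S$. For $p\in P^-$ we have $a_{-t}pa_t\to e$, so $pa_{t+1}=a_t(a_{-t}pa_t)a_1\in S$ for large $t$. Therefore $gpk\,a_{t+1+m}\in S$ for $g\in G$. The second formula follows by applying $g\mapsto\bar g^{-1}$.
\end{proof}

\begin{lem}\label{runge}
Let $(\varphi_t)_{t\in\R}$ be the flow of a holomorphic vector field on $N$. Let $N_0\subset N$ be a Stein open set with $\varphi_tN_0\subset N_0$ for $t\ge0$ and $N=\bigcup\varphi_{-t}N_0$. Then $N$ is Stein.
\end{lem}

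\begin{proof}
Let $\mu$ be a compactly supported measure on $N_0$ that annihilates $\cO(\varphi_{-1}N_0)$. For $f\in\cO(N_0)$ the function $t\mapsto\int f\circ\varphi_t\,d\mu$ is real-analytic on $[0,\infty)$ and vanishes for $t\ge1$. So $\int f\,d\mu=0$. By the Hahn--Banach theorem $N_0$ is Runge in $\varphi_{-1}N_0$, and Stein's theorem applies.
\end{proof}

\begin{lem}\label{vb}
Let a discrete group $\Gamma$ act properly on a complex manifold $B$, with $\Gamma\bs B$ Stein, and linearly on $\C^m$. Then $\Gamma\bs(B\times\C^m)$ is Stein.
\end{lem}

\begin{proof}
The invariant functions that are homogeneous polynomials of degree $k$ on the fibres form a coherent sheaf on $\Gamma\bs B$. By Cartan's Theorem~B, every $\Gamma_b$-invariant homogeneous polynomial on $\{b\}\times\C^m$ extends to a global section. These sections and $\cO(\Gamma\bs B)$ separate points. If $b_\nu\to b$, $|v_\nu|\to\infty$ and $v_\nu/|v_\nu|\to v$, then a section of positive degree that is non-zero at $(b,v)$ is unbounded on $(b_\nu,v_\nu)$. This gives holomorphic convexity.
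\end{proof}

\begin{prop}\label{up}
Let $Y$ be an $S$-manifold on which a discrete subgroup $\Gamma\subset G$ acts properly. If $\Gamma\bs Y$ is Stein, then so is $\Gamma\bs\cP$.
\end{prop}

\begin{proof}
The group $G^\C$ is closed in a space of matrices. So $\Gamma\bs(Y\times G^\C)$ is a Stein manifold by Lemma~\ref{vb}, and so is its locally Stein open subset $\Gamma\bs(Y\times S)$. The graph of an orbit map $s\mapsto sy$ embeds $\Gamma\bs S$ in the latter as a closed submanifold. Now apply Lemmas \ref{union} and \ref{runge} to right multiplication by $a_t$.
\end{proof}

Let $Y$ be a Stein $S$-manifold. The maps $a_t$, $t\ge0$, form the forward flow of a holomorphic vector field. Hence they are open embeddings, and every compact subset of $Y$ lies in $a_\varepsilon Y$ for small $\varepsilon>0$. Let $Y^*$ be the direct limit of $Y\xrightarrow{a_1}Y\xrightarrow{a_1}\cdots$. It carries a flow $(a_t)_{t\in\R}$ with $Y^*=\bigcup a_{-t}Y$, so it is Stein by Lemma~\ref{runge}. By Lemma~\ref{union} the formula
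\[
gy:=a_{-t}\bigl((a_tg)y\bigr),\qquad t\gg0,
\]
defines a holomorphic map $Q^+G\times Y\to Y^*$ that extends the given action. Each $g$ acts as an open embedding, and $(gs)y=g(sy)$ for $s\in G\cup S$. It follows that $q(a_{-t}y):=(qa_{-t})y$ defines a holomorphic action of $Q^+$ on $Y^*$, with $q(gy)=(qg)y$. Finally, the vector fields $\xi_Y$, $\xi\in\lie g^\C$, extend to $Y^*$, because $(a_t)_*\xi_Y=(\Ad(a_t)\xi)_Y$.

\section{Descent of the Stein property}

Homology has complex coefficients. Let $p\colon A\to B$ be a holomorphic submersion with fibres $A_b$ of dimension $d$. A family of classes $c_b\in H_d(A_b)$ is \emph{continuous} if locally $c_b=\Phi(b,\cdot)_*c$, where $\Phi\colon N\times\Sigma\to A$ is a continuous map over an open set $N\subset B$ and $c\in H_d(\Sigma)$. If a connected Lie group acts on $A$ and $B$ with $p$ equivariant, then a continuous family is invariant, since $g\mapsto g_*^{-1}c_{gb}$ is locally constant.

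The following theorem is proved by the bar resolution familiar from cohomological descent.

\begin{thm}\label{descent}
Let a discrete group $\Gamma$ act properly on $A$ and $B$, with $p$ equivariant. Suppose that there is a continuous $\Gamma$-invariant family of non-zero classes $c_b\in H_d(A_b)$, $b\in B$. If $A$ and $\Gamma\bs A$ are Stein, then $\Gamma\bs B$ is Stein.
\end{thm}

\begin{proof}
Since $A$ is Stein, local holomorphic vector fields on $B$ lift to $A$. Their flows show that $p$ is holomorphically a product near each compact subset of a fibre. Hence the integral over $c_b$ of a relative holomorphic $d$-form is holomorphic in $b$.

Let $A_k$ be the $k$-fold fibre product of $A$ over $B$. As $\Gamma$ acts properly on $B$, the map $\Gamma\bs A_k\to(\Gamma\bs A)^k$ is finite. So $\Gamma\bs A_k$ is Stein for $k\ge1$. Let $\omega_k$ be the tensor product of the $k$ pull-backs to $A_k$ of the relative canonical bundle of $p$. For $N\subset\Gamma\bs B$ open, let $\cE_k(N)$ be the space of invariant holomorphic sections of $\omega_k$ over the preimage of $N$, and let $\cE_0=\cO_{\Gamma\bs B}$. The sheaf $\cE_k$ is the direct image of a coherent sheaf on $\Gamma\bs A_k$, and Stein open subsets of $\Gamma\bs B$ have Stein preimages. Cartan's Theorem~B and the Leray spectral sequence give
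\begin{equation}\label{acyclic}
H^q(\Gamma\bs B,\cE_k)=0\qquad(q,k\ge1).
\end{equation}

Let $I_j\colon\cE_k\to\cE_{k-1}$ be integration over $c_b$ in the $j$-th variable, and $\partial=\sum_j(-1)^{j-1}I_j$. Then $\partial^2=0$ by Fubini's theorem. Each fibre $A_b$ is Stein, so it carries a holomorphic $d$-form with non-zero integral over $c_b$. Extend this form to a section of $\omega_1$, average it over $\Gamma_b$, and divide by its integral. This gives a local section $\alpha$ of $\cE_1$ with $\partial\alpha=1$. Since $\partial(\alpha\otimes\beta)=\beta-\alpha\otimes\partial\beta$, the sequence of sheaves
\[
\cdots\longrightarrow\cE_2\longrightarrow\cE_1\longrightarrow\cO_{\Gamma\bs B}\longrightarrow0
\]
is exact. Let $\mathcal Z_k\subset\cE_k$ be the kernel of $\partial$. By \eqref{acyclic}, $H^1(\mathcal Z_1)\cong H^k(\mathcal Z_k)$ for all $k\ge1$. The last group vanishes once $k$ exceeds the topological dimension of $\Gamma\bs B$. So there is a global section $\alpha$ of $\cE_1$ with $\partial\alpha=1$.

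Let $\{x_\nu\}\subset\Gamma\bs B$ be closed and discrete, and let $\lambda_\nu\in\C$. Choose $f\in\cO(\Gamma\bs A)$ equal to $\lambda_\nu$ on the fibre over $x_\nu$. Then the holomorphic function $\partial(f\alpha)$ takes the value $\lambda_\nu$ at $x_\nu$. Thus $\Gamma\bs B$ is holomorphically separable and holomorphically convex.
\end{proof}

We now construct the classes to which the theorem will be applied. Identify $X^\C=G^\C/K^\C$ with the open orbit of $(0,0)$ in $Z\times Z'$. Let $\Delta(g)$ be the determinant of the block $\lie p^-\to\lie p^-$ of $\Ad(g)$. Then $P^+K^\C P^-=\{\Delta\ne0\}$ and $\Delta(p^+kp^-)=\det\Ad(k)|_{\lie p^-}$. The polynomial
\[
h(z,u)=\Delta\bigl(\exp(-u)\exp(z)\bigr),\qquad(z,u)\in\lie p^+\times\lie p^-,
\]
is $K^\C$-invariant, and it is non-zero exactly at the points of $X^\C$. A computation in $\mathrm{SL}(2,\C)$ gives
\[
h\Bigl(\sum z_jE_j,\sum u_jF_j\Bigr)=\prod(1-z_ju_j)^{m_j},\qquad m_j=\operatorname{tr}(\ad H_j|_{\lie p^+})>0.
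\]
If $g\cdot(0,0)=(z,u)$, then $g=\exp(z)q^-=\exp(u)q^+$ with $q^\pm\in Q^\pm$, and therefore
\begin{equation}\label{hinv}
1/h(z,u)=\Delta(g)\Delta(g^{-1}).
\end{equation}
In particular, $1/h$ extends holomorphically to $X^\C$. For $1<b\le\infty$ let
\[
\Omega_b=\{(z,u)\in X\times bX';\ h(z,u)\ne0\},\qquad
\wt\Omega_b=\{(z,u,\lambda)\in\Omega_b\times\C;\ e^\lambda=h(z,u)\},
\]
where $\infty X'=\lie p^-$. Let $\Lambda_k\subset\wt\Omega_b$ be the closed submanifold $\{u=0,\ \lambda=2\pi ik\}$. The orbit $M=\Ad(G_u)H\cong G_u/K$ is compact and simply connected, of real dimension $2n$.

The next lemma is a higher rank form of the regularisation of twisted cycles (compare \cite{AK}).

\begin{lem}\label{cycle}
There is a smooth map $M\to\wt\Omega_b$ whose intersection number with $\Lambda_0$ is $\pm1$.
\end{lem}

\begin{proof}
Choose $0<\alpha<1$ and $0<\beta<b$ with $\alpha\beta>1$. Decompose $\xi\in M$ as $\xi_++\xi_0+\xi_-$ according to $\lie p^+\oplus\lie k^\C\oplus\lie p^-$, and define the $K$-equivariant map
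\[
\Psi(\xi)=\bigl(2\alpha\,e^{i\pi\ad\xi_0}\xi_+,\ 2\beta\,\xi_-\bigr).
\]
Since $G_u=K\exp(i\lie a)K$, every $\xi\in M$ is $K$-conjugate to a point
\[
\xi(\theta)=H+\tfrac12\sum_j\bigl((\cos\theta_j-1)H_j+\sin\theta_j(E_j+F_j)\bigr),\qquad\theta\in[0,\pi]^r.
\]
At such a point
\[
\Psi=\Bigl(\alpha\sum e^{i\pi\cos\theta_j}\sin\theta_j\,E_j,\ \beta\sum\sin\theta_j\,F_j\Bigr),\qquad
h\circ\Psi=\prod\varrho(\theta_j)^{m_j},
\]
where $\varrho(t)=1-\alpha\beta\sin^2t\;e^{i\pi\cos t}$. The loop $\varrho\colon[0,\pi]\to\C$ starts at $1$, runs through the lower half-plane to $1-\alpha\beta<0$, and returns through the upper half-plane. It avoids $0$ and has winding number $-1$. Thus $\Psi(M)\subset\Omega_b$.

Lift $\Psi$ to $\wt\Omega_b$ with $\lambda=0$ at $\xi=H$. The function $\lambda$ on $M$ is $K$-invariant, as $K$ is connected. If $u=0$ at $\xi(\theta)$, then all $\theta_j\in\{0,\pi\}$ and $\lambda=-2\pi i\sum_{\theta_j=\pi}m_j$. So the lift meets $\Lambda_0$ only at $\xi=H$. The intersection is transversal, because $\xi\mapsto\xi_-$ is a local diffeomorphism there.
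\end{proof}

For a Riemann domain $\pi\colon U\to Z'$ put $\Omega(U)=\{(z,w)\in X\times U;\ (z,\pi(w))\in X^\C\}$. A \emph{sheet} over an open subset of $Z'$ is a section of $\pi$ over it. A sheet over $bX'$ gives an inclusion $\Omega_b\subset\Omega(U)$.

\begin{prop}\label{class}
There are classes $c^b\in H_{2n}(\Omega_b)$, $b>1$, compatible with the inclusions, with the following property. If $U$ has a sheet over $bX'$, and the holomorphic $n$-forms on $U$ realise all finite jets at the origin of this sheet, then $c^b$ is non-zero in $H_{2n}(\Omega(U))$.
\end{prop}

\begin{proof}
Let $T$ be the deck transformation $\lambda\mapsto\lambda+2\pi i$. The map
\[
H_{2n}(\wt\Omega_b)\to\C[T,T^{-1}],\qquad c\mapsto\sum_k(c\cdot\Lambda_k)T^k,
\]
is $\C[T,T^{-1}]$-linear, and its image is a non-zero ideal by Lemma~\ref{cycle}. Hence $T-1$ is not surjective on $H_{2n}(\wt\Omega_b)$. The Wang exact sequence
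\[
H_{2n}(\wt\Omega_b)\xrightarrow{T-1}H_{2n}(\wt\Omega_b)\longrightarrow H_{2n}(\Omega_b)
\]
shows that $H_{2n}(\Omega_b)\ne0$.

The graph of $1/h$ embeds $\Omega_b$ as a closed submanifold of the convex domain $X\times bX'\times\C$. So the functions $f(z)g(u)h^{-k}$, with $f,g$ homogeneous polynomials and $k\ge0$, span a dense subspace of $\cO(\Omega_b)$. By Serre's theorem every non-zero $c\in H_{2n}(\Omega_b)$ has a period
\begin{equation}\label{period}
\int_cf(z)g(u)h^{-k}\,dz\wedge du\ne0.
\end{equation}
In particular $H_{2n}(\Omega_b)$ injects into $H_{2n}(\Omega_\infty)$. The latter space is finite-dimensional, since $\Omega_\infty$ is semi-algebraic. The images are nested non-zero subspaces, so they have a common non-zero element. It defines the classes $c^b$.

The circle action $(e^{it}z,e^{-it}u)$ preserves $c^b$, $h$ and $dz\wedge du$. So the period in \eqref{period} vanishes unless $\deg f=\deg g$. Choose $f,g,k$ with non-zero period on $c^b$, and a holomorphic $n$-form $\eta$ on $U$ that agrees with $g\,du$ up to order $\deg g$ at the origin. By \eqref{hinv}, $fh^{-k}dz\wedge\eta$ is a holomorphic form of top degree on $\Omega(U)$. Expanding $\eta$ in homogeneous polynomials on $bX'$, we see that its integral over $c^b$ is \eqref{period}.
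\end{proof}

The required $n$-forms come from the following lemma. The argument is essentially that of Hirschowitz \cite{Hi}, see also \cite{GMO}. We include it because our domains may have infinitely many sheets and are not known to have a plurisubharmonic exhaustion.

\begin{lem}\label{levi}
Let $\pi\colon U\to Z'$ be a connected locally Stein Riemann domain. Then one of the following holds.
\begin{enumerate}
\item For some $i$, every point of $U$ lies on a compact submanifold that is mapped isomorphically onto a $G_i^\C$-orbit.
\item $U$ contains no compact curve, and the holomorphic $n$-forms on $U$ realise all finite jets at every point.
\end{enumerate}
\end{lem}

\begin{proof}
Give $Z'$ the symmetric metric induced by an invariant inner product on $\lie g_u$, and let $\delta$ be the boundary distance on $U$ for the lifted metric. If $\delta=\infty$, then $U=Z'$ and (1) holds. Otherwise $\delta$ is finite and continuous. For a unit vector $\xi\in\lie g_u$ let $r_\xi(w)$ be the radius of the largest disc about $0$ on which $\tau\mapsto\exp(\tau\xi)\pi(w)$ lifts through $w$. This is a Hartogs radius of a pseudoconvex domain, so $-\log r_\xi$ is plurisubharmonic. The vector field of $\xi$ has length at most $1$, and every unit speed geodesic is an orbit of some such $\xi$. Hence $\delta=\inf_\xi r_\xi$, and $\phi=-\log\delta$ is plurisubharmonic.

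Let $\mathcal C$ be the set of continuous plurisubharmonic functions on $U$ that are bounded above on each set $\{\phi<c\}$. Fix $c$. All $g$ in a neighbourhood $N$ of $e\in G^\C$ lift to maps $\{\phi<c+2\}\to\{\phi<c+3\}$. For $\psi\in\mathcal C$ and a probability measure $\mu$ with compact support in $N$, put $\psi_\mu=\int\psi\circ g\,d\mu(g)$. Let $\phi(w)<c$. For large $\kappa$ the function $\max(\psi_\mu,\kappa(\phi-c))$ equals $\psi_\mu$ near $w$, and it equals $\kappa(\phi-c)$ where $c+1\le\phi<c+2$. So $\psi_\mu$ agrees near $w$ with an element of $\mathcal C$.

Let $\mathcal N_w\subset T_wU$ be the common kernel of the forms $\partial\psi(w)$, for $\psi\in\mathcal C$ smooth near $w$. Taking Dirac measures for $\mu$, we see that $\mathcal N$ is invariant under the local action of $G^\C$. The tangent spaces to the factors of $Z'$ are inequivalent irreducible modules for the isotropy algebra. So $\mathcal N$ is the sum of the tangent bundles of some of the factors. Smooth measures $\mu$ give smooth approximations $\phi_\mu$ of $\phi$, so $\phi$ is constant along the leaves of $\mathcal N$. If $\mathcal N$ contains the $i$-th factor, the leaves of that factor are therefore complete. They cover the simply connected $G_i^\C$-orbits, and (1) holds.

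Suppose that $\mathcal N=0$, and let $w\in U$. A finite sum $\psi=\sum e^{\psi_j}$ with $\psi_j\in\mathcal C$ is then smooth and strictly plurisubharmonic near $w$. This excludes compact curves through $w$. We may assume $\pi(w)=0$. Let $g$ be a polynomial of degree at most $m$, and let $\chi$ be a cut-off function with small support, equal to $1$ near $w$. For large $\kappa$ the weight
\[
\Phi=\kappa\psi+(n+m+1)\chi\log|u|^2
\]
is plurisubharmonic on $U$, and strictly so on the support of $\chi$. On the Stein manifold $\pi^{-1}(\lie p^-)$, the $L^2$ existence theorem for $(n,1)$-forms \cite{De} gives an $(n,0)$-form $v$ with $\bar\partial v=\bar\partial\chi\wedge g\,du$ and $\int i^{n^2}v\wedge\bar v\,e^{-\Phi}<\infty$. The holomorphic form $\chi g\,du-v$ is locally square integrable on $U$, so it extends across the hypersurface $U\setminus\pi^{-1}(\lie p^-)$. Its $m$-jet at $w$ is that of $g\,du$.
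\end{proof}

\section{A necessary and sufficient condition for $\Gamma\bs Y$ to be Stein}

Let $Y$ be a Stein $S$-manifold and consider the bundle $\mathcal Y=G^\C\times_{Q^+}Y^*$ over $Z'$. The map
\[
\sigma\colon X'\times Y\to\mathcal Y,\qquad\sigma(gQ^+,y)=[g,g^{-1}y]\quad(g\in GQ^+),
\]
is $G$-equivariant and locally biholomorphic, and it commutes with the projections to $Z'$. Let $U\to Z'\times Y$ be the largest Riemann domain to which $\sigma$ continues as a locally biholomorphic map. That is, $U$ is the connected component of $\sigma$ in the sheaf of germs of such maps. The group $G$ acts on $U$, and $\sigma\colon U\to\mathcal Y$ is equivariant.

\begin{lem}\label{U}
The domain $U$ is locally Stein. For every $\varepsilon>0$ it has a sheet over $e^\varepsilon X'\times a_\varepsilon Y$ that agrees with the initial sheet over $X'\times a_\varepsilon Y$.
\end{lem}

\begin{proof}
Embed $Y^*$ as a closed submanifold of some $\C^m$, and trivialise $\mathcal Y$ locally. Over a small product of balls, each component of $U$ is obtained from the domain of existence of a map to $Y^*\subset\C^m$ by removing the zero set of a Jacobian. Domains of existence are Stein by the Cartan--Thullen--Oka theorem, and so are complements of hypersurfaces in them.

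The sheet is given by $(u,y)\mapsto a_\varepsilon\sigma(a_{-\varepsilon}u,a_{-\varepsilon}y)$. This map agrees with $\sigma$ on $X'\times a_\varepsilon Y$ because $(g^{-1}a_\varepsilon)y'=g^{-1}(a_\varepsilon y')$ for $y'\in Y$.
\end{proof}

For $y\in Y$ let $U_y$ be the component of the fibre of $U$ over $y$ that contains the initial sheet $X'$. It is a locally Stein Riemann domain over $Z'$, and $gU_y=U_{gy}$ for $g\in G$.

\begin{prop}\label{nondeg}
If $Y$ is non-degenerate, then every $U_y$ satisfies (2) of Lemma~\ref{levi}.
\end{prop}

\begin{proof}
We use the following fact twice. A holomorphic vector field on a connected Stein manifold is complete if its integral curves through the points of a non-empty open set are entire. Indeed, embed the manifold in $\C^m$ and expand the flow as a power series in time. If $\rho$ is its radius of convergence, the upper regularisation of $-\log\rho$ is plurisubharmonic and equals $-\infty$ on an open set, hence everywhere.

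Suppose that $U_y$ satisfies (1) for the index $i$. By compactness, $U$ has a section over $(G_i^\C\cdot0)\times N$ for some neighbourhood $N$ of $y$. So $(g,y')\mapsto g^{-1}y'$ continues to a holomorphic map $G_i^\C\times N\to Y^*$. By the fact above, the fields of $\lie g_i^\C$ are complete on $Y^*$. By Palais' theorem \cite{Pa}, $G_i^\C$ acts on $Y^*$. We show that it preserves $Y$.

Let $\mathrm{SL}(2,\C)$ act on $Y^*$ through a triple $(E_j,H_j,F_j)$ in $\lie g_i^\C$, and let $d_t=\exp(-tH_j/2)$. Then $\mathrm{SU}(1,1)$ preserves $Y$, and $d_t^{-1}a_t$ commutes with $\mathrm{SL}(2,\C)$. For $x\in Y^*$ put
\[
D_x=\{g\in\mathrm{SL}(2,\C);\ g\,\mathrm{SU}(2)\,x\subset Y\}.
\]
Choose a non-empty relatively compact open set $N'\subset Y^*$ and $t$ with $a_t\mathrm{SU}(2)N'\subset Y$. Then $d_t\in D_x$ for all $x$ in the open set $d_t^{-1}a_tN'$. The set $D_x$ is open and is an intersection of Stein open sets, so it is pseudoconvex. It is invariant under $\mathrm{SU}(1,1)\times\mathrm{SU}(2)$.

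The orbits of this group are the level sets of $|g_{11}|^2+|g_{12}|^2-|g_{21}|^2-|g_{22}|^2$, a function without critical points (compare \cite{Lo}). Each level set contains a diagonal matrix, and there its Levi form is the indefinite form $|dg_{12}|^2-|dg_{21}|^2$. Hence $D_x$ has no boundary, and $\mathrm{SL}(2,\C)x\subset Y$ for a non-empty open set of points $x$. By the fact above, the field of $E_j$ is complete on $Y$. So are its $\Ad(G_i)$-conjugates, which span $\lie g_i^\C$. Thus $G_i^\C$ preserves $Y$, a contradiction.
\end{proof}

\begin{prop}\label{proper}
If $Y$ is non-degenerate, then $G$ acts properly on $Y$.
\end{prop}

\begin{proof}
Every $K$-invariant compact set lies in some $a_\varepsilon Y$. Since $G=K\exp(\lie a)K$, it suffices to bound the $|t_j|$ in terms of $\varepsilon$ when $g=\exp\sum t_j(E_j+F_j)$ and $y,gy\in a_\varepsilon Y$. In this situation $U_{gy}$ has sheets over $e^\varepsilon X'$ and over $g(e^\varepsilon X')$, and they agree over $X'$.

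Let $\ell\subset Z'$ be the projective line that closes up $\C F_j$, and let $D=\{\zeta F_j;\ |\zeta|<e^\varepsilon\}$. Put $g_j=\exp t_j(E_j+F_j)$. Then $D\subset e^\varepsilon X'$ and $g_jD\subset g(e^\varepsilon X')$, because $g^{-1}g_j$ only moves the other coordinates of the polydisc. The fixed points $\zeta=\pm1$ of $g_j$ lie in $D$. So for large $|t_j|$ the discs $D$ and $g_jD$ cover $\ell$, and their intersection is an annulus containing the unit disc. The two sheets then glue to a compact curve in $U_{gy}$, contrary to Proposition~\ref{nondeg}.
\end{proof}

\begin{prop}\label{down}
Let $Y$ be non-degenerate and let $\Gamma\subset G$ be discrete. If $\Gamma\bs\cP$ is Stein, then so is $\Gamma\bs Y$.
\end{prop}

\begin{proof}
Let $A=\cP\times_{Z'}U$, where $\cP\to Z'$ is $g\mapsto gQ^+$. The group $G$ acts diagonally on $A$. By Lemma~\ref{U}, $A$ is a locally Stein Riemann domain over $\cP\times Y$, so it is Stein.

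For $(g,w)\in A$ write $\sigma(w)=[g,y^*]$. The map $A\to\cP\times Y^*$, $(g,w)\mapsto(g,y^*)$, is locally biholomorphic. It is equivariant when $G$ acts on the first factor only. Since $\Gamma$ acts freely and properly on $\cP$, we obtain a Riemann domain
\[
\Gamma\bs A\longrightarrow(\Gamma\bs\cP)\times Y^*.
\]
It is locally Stein because $A$ is Stein. Therefore $\Gamma\bs A$ is Stein.

The projection $p\colon A\to Y$ is an equivariant submersion. We have $\cP/K^\C=X^\C\cap(X\times Z')$, and $\cP=\exp(X)P^-K^\C$ is a trivial $K^\C$-bundle over this space. Thus $p^{-1}(y)$ contains $\Omega(U_y)\times K^\C$ as an open and closed subset, and $A$ contains $a_\varepsilon Y\times\Omega_b\times K^\C$ for $b=e^\varepsilon$. The classes $c^b\times[K]$ form a continuous family over $Y$, of degree $2n+\dim K=\dim_\C p^{-1}(y)$. The family is $G$-invariant since $G$ is connected. Its members are non-zero by Propositions \ref{class} and \ref{nondeg} and the K\"unneth formula. Now apply Theorem~\ref{descent}.
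\end{proof}

\begin{proof}[Proof of Theorem A]
The action is proper by Proposition~\ref{proper}. By Propositions \ref{up} and \ref{down}, $\Gamma\bs Y$ is Stein if and only if $\Gamma\bs\cP$ is Stein. The same holds for the non-degenerate Stein $S$-manifold $X$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The set $S\times S^{-1}$ is the Ol'shanski\u\i{} semigroup of $G\times G$ with cone $W\times(-W)$, and the associated Hermitian symmetric space is $X\times X'$. It acts on $S$ by $s\mapsto s_1ss_2^{-1}$. The action is non-degenerate, since $S$ is hyperbolic and $G\times G$ acts properly.
\end{proof}

\begin{ex}
\begin{enumerate}
\item For $Y=S$ we recover both the theorem and the counterexample of \cite{Mi1}. In contrast, if a torsion-free cocompact $\Gamma\subset G$ acts on $S$ by conjugation, then the quotient is Stein. Indeed, the diagonal quotient $\Gamma\bs(X\times X')$ is Stein by \cite{BHH}.
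\item Let $\tau$ be an involution of $G$ with $\tau(W)=-W$, so that $G/G^\tau$ is compactly causal. Let $Y$ be a component of the closed submanifold $\{s\in S;\ \tau(s)=s^{-1}\}$, with the action $y\mapsto sy\tau(s)^{-1}$. These are the complex tubes over such symmetric spaces, see \cite{Ne3}. They are Stein and hyperbolic and $G$ acts properly, so Theorem~A applies.
\item Let $X$ be a totally geodesic complex submanifold of a bounded symmetric domain $Y$. The closed minimal invariant cone of $\lie g$ is generated by the conjugates of the elements $i[z,\bar z]$, $z\in\lie p^+$. It is therefore mapped into the corresponding cone for $Y$, and the minimal semigroup $S$ acts on $Y$. Hence $\Gamma\bs Y$ is Stein if and only if $\Gamma\bs X$ is Stein.
\end{enumerate}
\end{ex}

\section{Semigroups of arbitrary Lie groups}

Let $L$ be a simply connected Lie group and let $W\subset\lie l$ be a non-empty open convex invariant cone of elliptic elements. Let $L^\C$ be the simply connected group with Lie algebra $\lie l^\C$, and let $L_0$ be the image of $L$ in it. Then $S_0=L_0\exp(iW)$ is an open subsemigroup of $L^\C$, homeomorphic to $L_0\times W$. By definition $S_L$ is its universal covering, and it is Stein \cite{Ne1}. The semigroups of the other connected groups with Lie algebra $\lie l$ are the quotients of $S_L$ by discrete central subgroups of $L$; see \cite[\S1]{ABK}.

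The Levi decomposition reads $L=R\rtimes(C\times\wt G)$. Here $C$ is compact semisimple and $\wt G$ is the universal covering of a group $G$ as in Section~1, possibly trivial \cite[Ch.~VII]{Ne2}. The projection of $W$ to $\lie g$ is a cone as in Section~1, and we choose the complex structure of $X$ so that it contains $iH$.

Let $K'$ be the commutator subgroup of $K$, which is simply connected, and put $J=(K')^\C P^-$. Let $\wh X\cong X\times\C^l$ be the universal covering of $\cP/J\cong X\times(\C^*)^l$. The group $\wt G$ acts on the factor $\C^l$ by adding the logarithms of its Jacobian determinants on the factors of $X$. We set
\[
V=L^\C/(C^\C\times G^\C)\cong R^\C,\qquad\cD=V\times\wh X.
\]
The action of $L$ on $\cD$ is proper, because $\wt G$ acts properly on $\wh X$ and $R\rtimes C$ acts properly on $V$.

Let $\cP_0\subset L^\C$ be the preimage of $\cP$. Its universal covering is equivariantly isomorphic to $\wt\cP_0=V\times C^\C\times\wt\cP$, where
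\[
\wt\cP=\{(g,x)\in G^\C\times\wh X;\ gJ=[x]\}
\]
and $[x]$ denotes the image of $x$ in $G^\C/J$. The inclusion $L_0\subset\cP_0$ is a homotopy equivalence. So $S_L$ is the preimage of $S_0$ in $\wt\cP_0$.

\begin{prop}\label{general}
For $\Gamma\subset L$ discrete, $\Gamma\bs S_L$ is Stein if and only if $\Gamma\bs\wt\cP_0$ is Stein.
\end{prop}

\begin{proof}
One implication follows from the Docquier--Grauert theorem. For the other, average over $C$ to find $\xi\in W$ that projects to $(0,iH)\in\lie c\oplus\lie g$, and put $b_t=\exp(it\xi)$. Right multiplication by $b_t$ lifts to a flow on $\Gamma\bs\wt\cP_0$. By Lemma~\ref{runge} it suffices to show that $\cP_0=\bigcup_{t>0}S_0b_{-t}$.

Let $Q$ be the connected subgroup whose Lie algebra $\lie q$ is the sum of the eigenspaces of $\ad(i\xi)$ with eigenvalues $\ge0$. The proof of Lemma~\ref{union}, applied to the positive and the zero eigenspaces, gives
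\[
L_0Q\subset\bigcup_{t>0}S_0b_{-t}\subset\cP_0 .
\]
Let $(R_j)$ be the derived series of $R$. Complex conjugation changes the sign of the eigenvalues, so $\lie r_j^\C=\lie r_j+(\lie q\cap\lie r_j^\C)$. As $R_j^\C/R_{j+1}^\C$ is abelian, this gives $R_j^\C=R_jR_{j+1}^\C(Q\cap R_j^\C)$. By descending induction, $R^\C\subset RQ$. Since $Q$ projects onto $C^\C\times Q^-$, we conclude that $\cP_0=L_0R^\C Q=L_0Q$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The manifold $\wt\cP_0$ is a closed invariant submanifold of $\cD\times C^\C\times G^\C$. If $\Gamma\bs\cD$ is Stein, then $\Gamma\bs\wt\cP_0$ is Stein by Lemma~\ref{vb}, and so is $\Gamma\bs S_L$.

Conversely, suppose that $\Gamma\bs S_L$ is Stein, and hence $\Gamma\bs\wt\cP_0$ as well. Put
\[
A'=\{(g,\zeta,x)\in\wt\cP\times\lie p^+\times\wh X;\ g\exp(\zeta)J=[x]\},\qquad A=V\times C^\C\times A',
\]
where $g$ also denotes its image in $G^\C$, and $L$ acts trivially on $\zeta$. The manifold $A$ is closed in a Stein manifold, and $A\to\wt\cP_0\times\lie p^+$ is locally biholomorphic. So $\Gamma\bs A$ is a locally Stein Riemann domain over $(\Gamma\bs\wt\cP_0)\times\lie p^+$, and it is Stein.

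We apply Theorem~\ref{descent} to the submersion $A\to\cD$. The centre $\lie z$ of $\lie k^\C$ acts on $A'$ by $(g,\zeta,x)\mapsto(ge^v,\Ad(e^{-v})\zeta,xe^v)$, and $\wt G\times\lie z$ is transitive on $\wh X$. Hence $A'\to\wh X$ is a smooth fibre bundle. It is trivial because $\wh X$ is contractible. It therefore suffices to find a non-zero class of middle dimension in one fibre, and to multiply it by $[C]$.

The fibre over the base point consists of the $g\in\wt\cP$ whose image lies in $JP^+=P^-P^+(K')^\C$. The map $g\mapsto g\cdot(0,0)$ identifies $\cP\cap P^-P^+$ with $\Omega_\infty$. So the fibre is $\Omega'\times(K')^\C$ for a covering $\Omega'$ of $\Omega_\infty$. On $\cP\cap P^-P^+$ we have $h=1/\Delta$ by \eqref{hinv}, and $\Delta$ has a logarithm on $\wt\cP$. This gives a map $\Omega'\to\wt\Omega_\infty$ over $\Omega_\infty$. As $M$ is simply connected, the map $\Psi$ of Lemma~\ref{cycle} lifts to $\Omega'$. The image of the lift in $\wt\Omega_\infty$ is a deck translate of the cycle of that lemma, so it is non-zero in homology. Its product with $[K']$ is the required class.
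\end{proof}

\section{Counterexamples}

\begin{prop}
Let $Y$ be a degenerate Stein $S$-manifold. There is a discrete subgroup $\Gamma\subset G$ such that $\Gamma\bs X$ is Stein, but $\Gamma$ does not act properly on $Y$ with Stein quotient.
\end{prop}

\begin{proof}
Suppose that $G_i^\C$ acts on $Y$, and let $\Gamma\subset G_i$ be discrete and infinite cyclic. Then $\Gamma\bs X$ is Stein by \cite{Mi2}. If $\Gamma$ acted properly on $Y$ with Stein quotient, then $\Gamma\bs(Y\times G_i^\C)$ would be Stein by Lemma~\ref{vb}. It contains $\Gamma\bs G_i^\C$ as the graph of an orbit map. But $\Gamma\bs G_i^\C$ is not holomorphically separable for infinite $\Gamma$, by \cite{BO}.
\end{proof}

For the remaining examples let $G=\mathrm{SU}(2,1)$ and $X=\{\im z_2>|z_1|^2\}\subset\C^2$. The Heisenberg group $N\subset G$ acts by
\[
(z_1,z_2)\mapsto(z_1+\alpha,\ z_2+2i\bar\alpha z_1+i|\alpha|^2+\beta),\qquad(\alpha,\beta)\in\C\times\R.
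\]
Let $\Lambda\subset N$ be the lattice $\Z[i]\times\Z$. With the fibre coordinate $q=e^{2\pi iz_2}$, the quotient $\Lambda\bs X$ is the punctured disc bundle $\{0<|q|e^{2\pi|z_1|^2}<1\}$ in a negative line bundle over an elliptic curve. All holomorphic functions on it extend over the zero section, so $\Lambda\bs X$ is not Stein.

\begin{prop}
The group $L=\wt G$ has discrete subgroups $\Gamma_0$ and $\Gamma_1$ with the same image $\Lambda$ in $G$, such that $\Gamma_1\bs S_L$ is Stein and $\Gamma_0\bs S_L$ is not.
\end{prop}

\begin{proof}
Lift $N$ to $\wt G$. Its elements have Jacobian $1$, so in the coordinates above it acts trivially on the second factor of $\cD=X\times\C$. A generator $\zeta$ of the kernel of $\wt G\to G$ translates this factor by some $\kappa\ne0$. Put
\[
\Gamma_0=\Lambda,\qquad\Gamma_1=\{\gamma\zeta^{\im\alpha};\ \gamma=(\alpha,\beta)\in\Lambda\}.
\]
Then $\Gamma_0\bs\cD=(\Lambda\bs X)\times\C$ is not Stein. On the other hand, $\Gamma_1\bs\cD$ is a locally Stein open subset of a principal $\C^*$-bundle over
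\[
\C^2/\bigl(\Z(1,0)+\Z(i,\kappa)\bigr)\cong(\C^*)^2,
\]
so it is Stein. The assertion follows from Theorem~B.
\end{proof}

\begin{prop}
The solvable group $N\rtimes S^1$, where $S^1$ rotates $z_1$, has an Ol'shanski\u\i{} semigroup $S$ that acts holomorphically on the ball $X$. The quotient $\Lambda\bs S$ is Stein, although $\Lambda\bs X$ is not.
\end{prop}

\begin{proof}
The complexification $N^\C\rtimes\C^*$ acts on $\C^2$. The elements $\xi$ of the real Lie algebra with $\exp(it\xi)X\subset X$ for all $t\ge0$ form a closed convex invariant cone. It contains the generator of the rotations, so it spans the Lie algebra. Its interior points with positive rotation component are elliptic and form the required cone $W$. The manifold $\Lambda\bs(N^\C\rtimes\C^*)\cong(\Lambda\bs N^\C)\times\C^*$ is Stein by \cite{GH}. Hence so is its locally Stein open subset $\Lambda\bs S$.
\end{proof}

Thus, for non-semisimple groups, the Stein property of $\Gamma\bs Y$ depends on the hyperbolic Stein $S$-manifold $Y$. We have not treated two-sided quotients for such groups, nor for groups with infinite centre.

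\end{document}
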